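# The Donald–Flanigan problem for complex reflection groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Donald–Flanigan problem is to deform the group algebra of a finite group to a separable algebra. We solve it over $\mathbb Z$, at all primes simultaneously, for every group $G(m,r,n)$ of the infinite Shephard–Todd series and every finite subgroup of $GL_2(\mathbb C)$. For the fifteen remaining irreducible complex reflection groups we solve it over algebraically closed fields, except for five groups in characteristic 2 and one of these in characteristic 3. It is therefore solvable for every finite complex reflection group in characteristic at least 5. The matrix blocks always have the same sizes as those of the complex group algebra.

## 1. Introduction: From real to complex reflection groups

In this paper we deform to separable algebras the group algebras of all but five of the irreducible complex reflection groups, in every characteristic. Those five are treated in every characteristic other than 2 and 3.

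Donald and Flanigan [DF] proposed, as a modular substitute for Maschke's theorem, that the group algebra $kG$ of a finite group should have a separable deformation. A solution is called *strong* if its matrix blocks have the sizes of those of $\mathbb CG$. It is called *global* if a single deformation of $\mathbb ZG$ serves all primes.

Solutions are known for groups with cyclic Sylow subgroups [S] and for blocks with dihedral defect group [ES]. Gerstenhaber and Schaps [GS] showed that the Hecke algebra is a global solution for $S_n$. Gerstenhaber, Giaquinto and Schaps [GGS] treated the dihedral groups, the Weyl groups $B_n$ and $D_n$, and wreath products $H\wr G$ with $G$ symmetric, abelian or dihedral. Their results include the groups $G(m,1,n)$. The quaternion group, once thought to be a counterexample, was settled by Barnea and Ginosar [BG]. The generalized quaternion groups followed in [Gi], and a family of groups $C_{s^2-1}\rtimes C_2$ in characteristic 2 in [GA]. The groups in these last three papers all lie in $GL_2(\mathbb C)$.

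The irreducible complex reflection groups come from the series $G(m,r,n)$, together with nineteen groups $G_4,\dots,G_{22}$ of rank two and fifteen groups $G_{23},\dots,G_{37}$ of higher rank, cf. [LT]. We prove the following.

i) Every $G(m,r,n)$ has a global solution over $\mathbb Z$ (Theorem 2).

ii) Every finite subgroup of $GL_2(\mathbb C)$ has a global solution over $\mathbb Z$ (Theorem 3). Over an algebraically closed field, any such group may replace the dihedral group in the wreath product theorem of [GGS] (Theorem 4).

iii) Every finite complex reflection group has a strong solution over an algebraically closed field of characteristic $p$. The only possible exceptions are groups with a factor $G_{29},G_{30},G_{31},G_{34}$ or $G_{37}$ when $p=2$, and groups with a factor $G_{34}$ when $p=3$ (Theorem 6).

These six exceptional cases are not decided here. Statement i) also repairs the proof in [GGS] for $D_n$, which has a gap at the prime 2 (§3).

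The Hecke algebra alone does not give these results, since at bad primes it is inseparable even for generic parameters. Our main device is to replace its parameters by generic *central elements*, chosen to preserve a grading (§4). For the fifteen groups of higher rank we follow the Hecke deformation by a second one (§7).

## 2. Global solutions and strong solutions

A *global solution* for $G$ is a deformation $B$ of $\mathbb ZG$ over $\mathbb Z[[t]]$ such that $B[1/s]$ is separable for some $s\in\mathbb Z[[t]]$ divisible by no prime factor of $\#G$ [GS]. We do not require $B[1/s]$ to be split.

An algebra which is a finite module over a noetherian ring is separable if and only if its fibres at the maximal ideals are [DI, II.7.1]. The primes with separable fibre form an open set. By prime avoidance, $B$ is thus a global solution as soon as $B\otimes\mathbb F_p((t))$ is separable for all $p\mid\#G$.

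We may use finitely many parameters $u=(u_j)$ in place of $t$. For suppose that a deformation over $\mathbb Z[[u]]$ is generically separable modulo each $p\mid\#G$. It then becomes separable on inverting some $s_p\notin p\mathbb Z[[u]]$. Choose positive integer weights $n_j$ for which each $s_p\bmod p$ has a unique monomial of least weight. The substitution $u_j=t^{n_j}$ gives a global solution.

Now let $k$ be algebraically closed of characteristic $p$. A *strong solution* is a deformation of $kG$ over $k[[t]]$ whose geometric generic fibre is $\bigoplus_{\chi\in\operatorname{Irr}G}M_{\chi(1)}$. A global solution gives a strong one for every $p$. Indeed, $B$ becomes a trivial deformation over $\mathbb Q[[t]]$, and separable fibres have the same matrix sizes by Tits' deformation theorem [GP, 7.4.6].

A strong solution exists if and only if $kG$ lies in the closure of the orbit of $\bigoplus M_{\chi(1)}$ in the variety of structure constants. This condition depends only on $p$. An orbit closure is stable under specialization, so strong solutions may be constructed by successive deformations, with field extensions in between. Both kinds of solution pass to direct products of groups.

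## 3. An example

In [GGS, §11] the group $D_{n+1}=C_2^n\rtimes S_{n+1}$ is handled by deforming the group algebra of $C_2^n$ to the algebra of functions on $\{0,1\}^n$. There $S_n$ permutes the coordinates $\varepsilon_j$, and the transposition $(i,n+1)$ sends $\varepsilon_j$ to $\varepsilon_j+\varepsilon_i\pmod 2$ for $j\neq i$.

In characteristic 2 the deformed algebra is generated by the elements $y_j=(1+q^2)\varepsilon_j$. At $q=1$ one therefore obtains $\mathbb F_2[y_1,\dots,y_n]/(y_j^2)$ with a linear action of $S_{n+1}$. For $n=3$ the linear forms are a direct summand on which a 4-cycle has one Jordan block, of size 3. On the group algebra of $C_2^3$, however, a 4-cycle permutes a basis, so its Jordan blocks have sizes 1, 2 or 4. The new action is thus not a deformation of the original one, and the argument does not cover $D_4$ at the prime 2.

We proceed differently. The group algebra of $D_n$ is the even part of that of $B_n$, where the sign change $T_0$ is counted as odd. The Hecke relation $T_0^2+aT_0=1$ destroys this grading when $a$ is a nonzero scalar. It preserves the grading when $a$ is an *odd central element*.

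Such a deformation can do nothing for a representation on which all odd central elements vanish. But for generic $q$ these representations are indexed by pairs of equal partitions, and they already form matrix blocks. The next two sections make this argument precise.

## 4. Deformation by central elements

Let $\mathcal A=\bigoplus_{d\in\mathbb Z}\mathcal A_d$ be a graded ring. Let $\mathcal Z$ be a finitely generated graded central subring over which $\mathcal A$ is a finite module, and suppose that $\mathcal Z$ has a homogeneous unit $c$ of positive degree. Suppose further that $a_1,\dots,a_N\in\mathcal Z$ are homogeneous, of degrees $\delta_1,\dots,\delta_N$, that they form a regular sequence on $\mathcal A$, and that
$$\bigl(\mathcal A/(a_1,\dots,a_N)\bigr)_0\cong\mathbb ZG .$$

For an algebraically closed field $F$ of characteristic $p$, put $\mathcal A_F=\mathcal A\otimes F$ and let $\mathcal Z_F$ be the image of $\mathcal Z\otimes F$ in it. A *point* is an $F$-algebra morphism $y:\mathcal Z_F\to F$ with $y(c)=1$. Write $\operatorname{td}(y)$ for the transcendence degree of $y(\mathcal Z)$ over $\mathbb F_p$.

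The degrees of the homogeneous elements not killed by $y$ are closed under addition and include $\pm\deg c$. They therefore form a group $g\mathbb Z$, and we call $g>0$ the *period* of $y$. The ideal $\mathfrak m=\ker y$ is homogeneous for the grading modulo $g$.

Call $y$ *regular* if $\mathcal A_F/\mathfrak m\mathcal A_F$ is semisimple and $\mathfrak m/\mathfrak m^2$ has a basis of $N+1$ homogeneous elements, of degrees $0,\delta_1,\dots,\delta_N$ modulo $g$. Finally, let $N_g$ be the number of $i$ with $g\mid\delta_i$.

**Theorem 1.** *Suppose that in each characteristic $p\mid\#G$, every point $y$ of period $g$ has $\operatorname{td}(y)\le N_g$ and is regular when equality holds. Then $G$ has a global solution.*

*Proof.* The argument is a graded form of Bertini's theorem. Choose a finite set of ring generators of $\mathcal Z_0$, including 1, and a finite set of generators of each $\mathcal Z_0$-module $\mathcal Z_{\delta_i}$. Let $z_{ij}\in\mathcal Z_{\delta_i}$ run through the products of a generator of the first kind with one of the second. With indeterminates $u_{ij}$ of degree zero, set
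$$\sigma_i=a_i-\sum_j u_{ij}z_{ij},\qquad B=\mathcal A_0[[u]]\Big/\sum_i\sigma_i\,\mathcal A_{-\delta_i}[[u]] .$$

*The algebra $B$ is a deformation.* It is the zeroth homology of the degree zero part of the Koszul complex of the $\sigma_i$, taken with power series coefficients. This complex is complete for the filtration by order in $u$. Its associated graded complex is a resolution of $\mathbb ZG[u]$, since the $a_i$ form a regular sequence. An additive section $\mathbb ZG\to\mathcal A_0$ therefore induces an isomorphism of $\mathbb Z[[u]]$-modules $\mathbb ZG[[u]]\to B$, and $B/(u)=\mathbb ZG$.

Fix $p\mid\#G$, and let $L$ be an algebraic closure of the fraction field of $\mathbb F_p[[u]]$. Put $E=\mathcal A_L/(\sigma_1,\dots,\sigma_N)$. Since the image of $\mathcal A_0$ spans $B$ over $\mathbb Z[[u]]$, the algebra $B\otimes_{\mathbb Z[[u]]}L$ is a quotient of $E_0$. By §2 it suffices to show that $E_0$ is semisimple.

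*Every point $y$ over $L$ killing the $\sigma_i$ is regular.* Let $g$ be its period, and let $F\subset L$ be the algebraic closure of the field generated by $y(\mathcal Z)$. Regard $y$ as a point over $F$.

If $g\nmid\delta_i$, the equation $y(\sigma_i)=0$ holds identically in $u$. If $g\mid\delta_i$, some $y(z_{ij})$ is nonzero. Different equations involve disjoint sets of variables. They therefore define over $F$ an affine subspace $V$ of codimension $N_g$ in the space of parameters. Let $M$ be the number of parameters. The tuple $u\in V(L)$ is algebraically independent over $\mathbb F_p$, so
$$M\le \operatorname{td}(y)+\operatorname{trdeg}_F F(u)\le N_g+(M-N_g).$$
Equality holds throughout. Hence $y$ is regular, and $u$ is a generic point of $V$ over $F$.

*The $\sigma_i$ locally generate the ideal of the orbit of $y$.* Let $\mathfrak n\subset\mathfrak m$ be the kernel of the graded surjection
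$$\mathcal Z_F\to F[x^{\pm1}],\qquad \sum_d z_d\mapsto\sum_{g\mid d}y(z_d)x^{d/g},\qquad \deg x=g .$$
Since $F[x^{\pm1}]$ is smooth, the conormal sequence gives an exact sequence
$$0\to\mathfrak n/\mathfrak m\mathfrak n\to\mathfrak m/\mathfrak m^2\to F\to0 .$$
The last term has degree $0$ modulo $g$. Thus $\mathfrak n/\mathfrak m\mathfrak n$ has a basis with degrees $\delta_1,\dots,\delta_N$ modulo $g$.

Multiplication by a homogeneous $z$ with $y(z)=1$ is the identity on this space, and such a $z$ exists in every degree divisible by $g$. The basis can therefore be represented by elements $b_i\in\mathfrak n$ of degree exactly $\delta_i$. Put $\mathfrak m_0=\mathfrak m\cap(\mathcal Z_F)_0$. By their construction the $z_{ij}$ span $(\mathcal Z_F)_{\delta_i}$ modulo $\mathfrak m_0^2(\mathcal Z_F)_{\delta_i}$, which lies in $\mathfrak m\mathfrak n$. So we may take $b_i$ in the $F$-span of the $z_{ij}$.

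For parameters in $V$ the $\sigma_i$ lie in $\mathfrak n$. The determinant of their classes in $\mathfrak n/\mathfrak m\mathfrak n$ is a polynomial function on $V$, defined over $F$. Replacing each $\sigma_i$ by $\sigma_i+\lambda b_i$ moves along a line in $V$, on which this determinant has degree $N$ in $\lambda$. It is therefore not identically zero, and does not vanish at the generic point $u$. By Nakayama's lemma the $\sigma_i$ generate $\mathfrak n\otimes_FL$ near $y$.

*The algebra $E_0$ is semisimple.* The grading gives an action of $L^*$ on $\mathcal Z_L/(\sigma_i)$, and every maximal ideal can be moved to one at which $c=1$. By the preceding step each orbit is open, closed and reduced. Hence $\mathcal Z_L/(\sigma_i)$ is a finite product of graded rings $L[x^{\pm1}]$.

Let $E'$ be the factor of $E$ belonging to one of them. Its fibres over $L[x^{\pm1}]$ are isomorphic to one another under $L^*$, and are semisimple by regularity. So $E'$ is separable over $L[x^{\pm1}]$. Every graded $E'$-module is free over $L[x^{\pm1}]$, hence projective over $E'$.

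If $I$ is a left ideal of $E'_0$, it follows that $E'I=E'e$ for an idempotent $e$. The component $e_0$ lies in $I$ and is a right identity for $I$. Thus $I$ is a direct summand, and $E'_0$ is semisimple. ∎

## 5. The groups $G(m,r,n)$

Let $r\mid m$. The group $G(m,r,n)$ consists of the elements $X_1^{e_1}\cdots X_n^{e_n}w$ of $C_m\wr S_n$ with $r\mid\sum e_i$. Put
$$P=\mathbb Z[q^{\pm1},a_1,\dots,a_{m-1},c^{\pm1}],\qquad f(X)=X^m+a_1X^{m-1}+\dots+a_{m-1}X-c^{m/r}.$$
Let $\mathcal A$ be the Ariki–Koike algebra over $P$. It has generators $T_0,\dots,T_{n-1}$, subject to the braid relations of type $B_n$ and
$$f(T_0)=0,\qquad (T_i-q)(T_i+1)=0\quad(i\ge1).$$
Set $X_1=T_0$ and $X_{i+1}=q^{-1}T_iX_iT_i$. We use two standard facts.

1. The elements $X_1^{e_1}\cdots X_n^{e_n}T_w$, with $0\le e_i<m$ and $w\in S_n$, are a $P$-basis. Symmetric polynomials in the $X_i$ are central [AK].
2. Over a field in which $f$ has roots $Q_1,\dots,Q_m$, the algebra is cellular. Its cell modules $S^\lambda$ are indexed by $m$-tuples of partitions of total size $n$. A symmetric polynomial in the $X_i$ acts on $S^\lambda$ by its value at the residues of the nodes of $\lambda$. Here a node of content $j$ in the $l$th partition has residue $Q_lq^j$, the content being the column index minus the row index [GL, DJM, JM].

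The following observation identifies the blocks we need. They are blocks of weight zero in the sense of Fayers [F].

**Lemma A.** *Suppose that $e$ partitions are given, and that for each $j$ their total number of nodes of content $j$ is divisible by $e$. Then the partitions are all equal.*

*Proof.* Let $n_j$ be the number of nodes of content $j$ in one partition. The differences $n_j-n_{j+1}$ for $j\ge0$, and $n_j-n_{j-1}$ for $j\le0$, are 0 or 1. They determine the partition. A sum of $e$ numbers, each 0 or 1, is divisible by $e$ only if the numbers are equal. ∎

**Theorem 2.** *Every group $G(m,r,n)$ has a global solution over $\mathbb Z$.*

*Proof.* Grade $\mathcal A$ by $\deg T_0=1$, $\deg a_j=j$ and $\deg c=r$, with $q$ and the other $T_i$ in degree zero. Let $\mathcal Z$ be generated by $P$ and the elementary symmetric polynomials in the $X_i$.

With $a_0=q-1$, the sequence $a_0,\dots,a_{m-1}$ is regular by fact 1. The degree zero part of the quotient has basis
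$$c^{-(\sum e_i)/r}X_1^{e_1}\cdots X_n^{e_n}T_w,\qquad r\mid\textstyle\sum e_i .$$
Setting $c=1$ identifies it with $\mathbb ZG(m,r,n)$.

Let $y$ be a point over $F$, of period $g$. Then $g\mid r$, $N_g=m/g$, and $y(a_j)=0$ unless $g\mid j$. As $\mathcal Z$ is finite over $P$, we have $\operatorname{td}(y)\le m/g$.

Suppose that equality holds, so that the values of $q,a_g,a_{2g},\dots,a_{m-g}$ are algebraically independent. Specialize $P$ by $y$. Then $f(X)=\varphi(X^g)$, where $\varphi$ is a generic monic polynomial with constant term $-1$ and so has distinct roots. Let $e$ be the largest power of $p$ dividing $g$. Every root $Q$ of $f$ is nonzero and has multiplicity exactly $e$. Since $q$ is transcendental over the roots, an element $Qq^j$ determines both $Q$ and $j$.

Some simple module has central character $y$, hence so does some $S^\lambda$. For any such $\lambda$, form the monic polynomial whose roots are the residues of its nodes. The $j$th elementary symmetric polynomial has degree $j$, so $y$ kills it unless $g\mid j$. Our polynomial is therefore of the form $x^{n-g\lfloor n/g\rfloor}\psi(x^g)$. Its roots are nonzero, so it is a polynomial in $x^g$, and hence an $e$th power. Every residue thus occurs a multiple of $e$ times.

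By Lemma A, the $e$ components of $\lambda$ attached to any one root $Q$ are equal. Their common value is determined by the residues. So exactly one cell module has central character $y$.

In a cellular algebra each simple module occurs exactly once in its own cell module, and the Cartan matrix is $D^{\mathsf T}D$, where $D$ is the decomposition matrix [GL]. The summand of the specialized algebra belonging to $y$ therefore has Cartan matrix $(1)$. It is a matrix algebra $M_d(F)$, and it equals $\mathcal A_F/\mathfrak m\mathcal A_F$.

Let $\widehat P$ be the completion of $P\otimes F$ at $y$. The $\mathfrak m$-adic completion of $\mathcal A_F$ is a direct factor of $\mathcal A\otimes_P\widehat P$. It is thus free over $\widehat P$ with reduction $M_d(F)$, and so equals $M_d(\widehat P)$. The completion of $\mathcal Z_F$ lies between $\widehat P$ and the center of this ring, so it is $\widehat P$.

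Consequently $c-1$ and the elements $a_j-y(a_j)$, for $0\le j<m$, are a basis of $\mathfrak m/\mathfrak m^2$. They are homogeneous modulo $g$ and have the required degrees. Thus $y$ is regular, and Theorem 1 applies. ∎

## 6. Finite subgroups of $GL_2(\mathbb C)$ and wreath products

The generic Hecke algebra $\mathcal H$ of a complex reflection group $W$ is a quotient of the group algebra of its braid group [BMR]. Each braid reflection is made to satisfy a monic polynomial whose degree is the order of the corresponding reflection. The coefficients are indeterminates depending only on the conjugacy class, and the constant terms are inverted.

We use the freeness theorem: *$\mathcal H$ is free of rank $\#W$ over its ring of parameters.* This is the work of several authors; see [T] for the last cases and for references.

Let $G\subset GL_2(\mathbb C)$ be finite and nonabelian. Its image in $PGL_2(\mathbb C)$ is a rotation group
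$$\Gamma=\langle x_1,x_2,x_3\mid x_i^{l_i}=x_1x_2x_3=1\rangle,$$
where $(l_1,l_2,l_3)$ is $(2,2,n)$, $(2,3,3)$, $(2,3,4)$ or $(2,3,5)$. Correspondingly,
$$W=\langle s_1,s_2,s_3\mid s_i^{l_i}=1,\ s_1s_2s_3\text{ central}\rangle$$
is $G(2n,2,2)$, $G_7$, $G_{11}$ or $G_{19}$ [BMR]. Its Hecke algebra $\mathcal H$ is generated over $P=\mathbb Z[a_{ij},b_i^{\pm1}]$ by $T_1,T_2,T_3$, with relations
$$\beta=T_1T_2T_3\ \text{ central},\qquad T_i^{l_i}=b_i+\sum_{0<j<l_i}a_{ij}T_i^j .$$
Let $u_{ij}$ denote the roots of these three polynomials. The next proof uses the rigidity count of Katz [K]. For these algebras in characteristic zero see Etingof and Rains [ER].

**Lemma B.** *Over $K=\mathbb F_p(u_{ij})$ the center of $\mathcal H_K$ is $K[\beta]$. It is a product of fields, and $\mathcal H_K$ is a product of central simple algebras over them.*

*Proof.* A nontrivial rotation of the sphere has two fixed points. Together with Euler's formula this gives the character identity
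$$\sum_i\operatorname{Ind}_{\langle x_i\rangle}^\Gamma1-\operatorname{Ind}_1^\Gamma1=2\cdot1_\Gamma .$$
Let $\chi\in\operatorname{Irr}W$ have degree $d$, and let its *type* $\alpha=(\alpha_{ij})$ list the multiplicities of the eigenvalues of the $s_i$. If $s_1s_2s_3$ acts by the same scalar in $\chi$ and $\chi'$, then $\chi\overline{\chi'}$ is a character of $\Gamma$. Pairing it with the identity gives
$$\sum\alpha_{ij}\alpha'_{ij}-dd'=2\langle\chi,\chi'\rangle .$$

Taking $\chi'=\chi$ shows that the $\alpha_{ij}$ have no common factor. The formula also shows that $\chi$ is determined by its type and the scalar. The $d$th power of that scalar is determined by $\alpha$, so at most $d=d_\alpha$ characters have type $\alpha$. Hence
$$\#W\le\sum_\alpha d_\alpha^3 ,$$
the sum being over the types which occur.

By Tits' theorem each type occurs in a representation of $\mathcal H$ over the algebraic closure of $\mathbb Q(u)$. Choose a lattice over a valuation ring dominating $\mathbb Z[u]_{(p)}$, and reduce it. This gives a representation of dimension $d$ over $\overline K$, in which $\beta$ is a scalar $b$ with
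$$b^d=u^\alpha=\prod u_{ij}^{\alpha_{ij}}.$$
A composition factor of dimension $d'$ and type $\alpha'$ has $b^{d'}=u^{\alpha'}$, so $d'\alpha=d\alpha'$. This forces $d'=d$, and the representation is irreducible.

Since the $\alpha_{ij}$ are coprime, some discrete valuation of $K$ takes the value 1 on $u^\alpha$. Thus $x^d-u^\alpha$ is irreducible and $[K(b):K]=d$. The image of $\mathcal H_K$ contains $K(b)$ and spans $M_d(\overline K)$, so its dimension over $K$ is at least $d^3$.

Distinct types give distinct minimal polynomials for $\beta$, so $\mathcal H_K$ maps onto the product of these images. Its dimension is $\#W\le\sum d_\alpha^3$. The map is therefore an isomorphism, and each image is central simple of degree $d$ over $K(b)$. ∎

Adjoin a central unit $w$ to $\mathcal H$ and set the $a_{ij}$ equal to zero. The result is the group ring of the group $U$ generated by $T_1,T_2,T_3,w$, subject to the centrality of $b_i=T_i^{l_i}$, $\beta$ and $w$. Let $C$ be the subgroup generated by these five central elements. Then $U/C=\Gamma$, and $C$ has rank 4 by the freeness theorem.

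Map $U$ onto $G$ by sending $T_i$ to a lift of $x_i$ and $w$ to a generator of the scalars in $G$.

**Lemma C.** *The kernel of $U\to G$ is a free abelian subgroup of $C$ of rank 4.*

*Proof.* The kernel has finite index in $C$, so we need only exclude torsion. Since $U/[U,U]\cong\mathbb Z^4$, the torsion of $C$ lies in $C\cap[U,U]$. This is a quotient of the Schur multiplier of $\Gamma$.

The multiplier is trivial for $(2,2,n)$ with $n$ odd. In all other cases it has order 2, and $\Gamma$ contains a Klein four-group. Lifts to $GL_2(\mathbb C)$ of two generators of that group anticommute. The commutator of their lifts to $U$ is thus an element of $C\cap[U,U]$ with image $-1$. So $C\cap[U,U]$ always injects into $G$. ∎

**Theorem 3.** *Every finite subgroup of $GL_2(\mathbb C)$ has a global solution over $\mathbb Z$.*

*Proof.* An abelian group is a product of groups $G(m,1,1)$, so let $G$ be nonabelian. Take
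$$\mathcal A=\mathcal H[w^{\pm1},c^{\pm1}],\qquad \mathcal Z=P[\beta^{\pm1},w^{\pm1},c^{\pm1}],$$
where $c$ has degree 1 and all other generators have degree 0. Write a basis $m_1,\dots,m_4$ of the kernel in Lemma C as monomials in $b_i,\beta,w$. Since $\mathbb ZU$ is free over the group ring of the kernel, the $a_{ij}$ followed by the four elements $m_j-1$ form a regular sequence. The degree zero part of the quotient is $\mathbb ZG$.

The length $N$ of this sequence equals the number of variables $a_{ij},b_i,w$. Every point $y$ has period 1 and $\operatorname{td}(y)\le N$. Equality holds only if these variables take algebraically independent values. In that case $\mathcal A_F/\mathfrak m\mathcal A_F$ is a matrix algebra by Lemma B.

The image of $\mathcal Z$ in $\mathcal A/p\mathcal A$ is finite and torsion-free over $(P/p)[w^{\pm1},c^{\pm1}]$, and it is reduced by Lemma B. As $\mathbb F_p$ is perfect, it is smooth of dimension $N+1$ outside the zeros of some nonzero element of $(P/p)[w^{\pm1}]$. Hence $\dim\mathfrak m/\mathfrak m^2=N+1$. So $y$ is regular, and Theorem 1 applies. ∎

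**Theorem 4.** *Suppose that a finite group $H$ has a strong solution in characteristic $p$. Then so does $H\wr G$, for every finite $G\subset GL_2(\mathbb C)$ and every morphism $G\to S_n$.*

*Proof.* Deform all $n$ copies of $kH$ in the same way and extend scalars, so that each becomes a sum of matrix algebras $A_i$. By [GGS, Theorem 5] the resulting wreath product is
$$\bigoplus_I M_{(G:G_I)}(A_{i_1}\otimes\dots\otimes A_{i_n})\otimes kG_I .$$
Here $I=(i_1,\dots,i_n)$ runs through representatives of the orbits of $G$, and $G_I$ is its isotropy group. Theorem 3 applies to every $G_I$. The same formula over $\mathbb C$ shows that the final matrix sizes are correct. ∎

## 7. Symmetric orders of defect one

Let $k$ be algebraically closed of characteristic $p$, let $R$ be its ring of Witt vectors, and put $K=R[1/p]$. Normalize the valuation $\nu$ on $\overline K$ by $\nu(p)=1$.

Let $\Lambda$ be an $R$-order in a separable $K$-algebra. Suppose that it has a *symmetrizing form* $\tau$, that is, a trace form with respect to which $\Lambda$ is self-dual. Then $\tau=\sum\chi/s_\chi$, the sum running over the absolutely irreducible characters. The $s_\chi$ are the *Schur elements*. Two symmetrizing forms differ by a central unit, so the $\nu(s_\chi)$ do not depend on $\tau$.

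The structure found in the next proof is familiar from blocks of defect one; for Hecke algebras compare [Ge]. Semisimple deformations of Brauer tree and Brauer graph algebras appear in [S, LWX]. We give a direct proof of the form we need.

**Theorem 5.** *If $\nu(s_\chi)\le1$ for all $\chi$, then $\Lambda/p\Lambda$ has a deformation with geometric generic fibre $\bigoplus_\chi M_{\chi(1)}$.*

*Proof.* Since $k$ is algebraically closed, $K\Lambda=\bigoplus M_{d_i}(K_i)$ with $K_i/K$ totally ramified. Let $e_i$ be the degree of $K_i$, let $R_i$ be its ring of integers, and let $\pi_i$ be a uniformizer. Then
$$\tau(a)=\sum_i\operatorname{Tr}_{K_i/K}\bigl(\operatorname{tr}(a_i)/s_i\bigr),\qquad p/s_i\in R_i .$$

Choose a $\Lambda$-stable $R_i$-lattice in each $K_i^{d_i}$, and a composition series of its reduction. Choose adapted bases in which isomorphic composition factors, for all $i$, are given by identical matrices. Modulo the $\pi_i$, every element of $\Lambda$ then satisfies the condition

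(†) the matrices are block upper triangular, with equal diagonal blocks at isomorphic factors.

Let $a$ be a tuple of integral matrices which is strictly block upper triangular modulo the $\pi_i$. For $a'\in\Lambda$ we have $\operatorname{tr}(a_ia_i')\in\pi_iR_i$. As $\operatorname{Tr}(\pi_iR_i)\subset pR$, this gives $\tau(aa')\in R$. Self-duality shows that $a\in\Lambda$. By the density theorem, $\Lambda$ therefore consists of *all* integral tuples satisfying (†) modulo the $\pi_i$.

Put $\mathcal M=\bigoplus M_{d_i}(R[x])$, and let $\mathcal B$ be the subring of tuples satisfying (†) at $x=0$. Substituting $\pi_i$ for $x$ maps $\mathcal B$ onto $\Lambda$. Let $E_i$ be the Eisenstein polynomial of $\pi_i$, multiplied by a unit so that $E_i(0)=p$. Then $E=(E_i)$ is a central element of $\mathcal B$. It acts as $p$ on the free $R$-module $\mathcal M/\mathcal B$. Hence $\mathcal B\cap E\mathcal M=E\mathcal B$, and $\Lambda=\mathcal B/(E)$.

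Modulo $p$ we have $E_i=\epsilon_ix^{e_i}$ with $\epsilon_i\in k^*$. So $E$ is not a zero divisor in $\mathcal B_k\subset\mathcal M_k$. Set
$$E_t=(\epsilon_ix^{e_i}+tx+t)_i .$$
Then $\mathcal B_k[[t]]/(E_t)$ is a deformation of $\Lambda/p\Lambda$.

Over $L=\overline{k((t))}$ this deformation becomes a quotient of $\mathcal B_L/(E_t)$. The element $E_t$ acts on $\mathcal M_L/\mathcal B_L$ as the unit $t$, so $\mathcal B_L/(E_t)\cong\mathcal M_L/(E_t)$. Each component of $E_t$ is Eisenstein over $k[[t]]$ and has nonzero derivative, so its roots are distinct. Thus
$$\mathcal M_L/(E_t)\cong\bigoplus_i M_{d_i}(L)^{e_i}.$$
This algebra has dimension equal to the rank of $\Lambda$, so it is the geometric generic fibre. ∎

## 8. The exceptional groups of rank at least three

Let $W$ be one of $G_{23},\dots,G_{37}$. Take its Hecke algebra $\mathcal H$ over $P=\mathbb Z[u^{\pm1}]$, where the $u$ are the roots of the defining polynomials.

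We use Malle's splitting theorem [Ma1, Theorem 5.2]. It gives a number field $K_0$ and an integer $h>0$ with the following property. Write each parameter as $u=\eta v^h$, where $\eta$ is the corresponding eigenvalue of the reflection and $v$ is a new variable. Then $\mathcal H$ is split semisimple over $K_0(v)$. Its characters take values in $\mathcal O[v^{\pm1}]$, where $\mathcal O$ is the ring of integers of $K_0$. They specialize bijectively to $\operatorname{Irr}W$ at $v=1$.

Enlarging $k$, send the $u$ to elements of $R$ with algebraically independent residues. Extend this to an embedding $K_0(v)\subset\overline K$. The valuation of a Laurent polynomial $f(v)$ is then the least valuation of its coefficients. In particular
$$\nu(f)\le\nu(f(1)).\tag{1}$$
Let $\mathfrak p$ be the maximal ideal of those $f\in P$ with $\nu(f(1))>0$. By (1), $P_{\mathfrak p}\subset R$. The fibre of $\mathcal H$ at $\mathfrak p$ is the group algebra of $W$ in characteristic $p$.

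Both the generic and the closed fibre of $(\mathcal H/[\mathcal H,\mathcal H])_{\mathfrak p}$ have dimension equal to the class number of $W$. This module is therefore free. The standard symmetrizing form of the group algebra lifts to a trace form $\tau$ on $\mathcal H_{\mathfrak p}$, whose Gram determinant is a unit. So $\mathcal H\otimes_PR$ is a symmetric order. By Theorem 5 and §2, *$W$ has a strong solution whenever all $\nu(s_\chi)\le1$.*

These valuations can be bounded from the ordinary character table. Call two irreducible characters *related* if their ratios $\chi(s)/\chi(1)$ agree for every reflection $s$. Let $\zeta_\chi$ be the scalar by which a fixed generator of the center $Z(W)$ acts. A *cluster* is a maximal set of related characters having the same $\zeta_\chi$. The use of a central braid to separate characters comes from the theory of families, cf. [MR].

**Lemma D.** *Let $\Delta$ be a nonzero maximal minor of the rows of the character table belonging to the cluster of $\chi$. Then*
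$$\nu(s_\chi)\le\nu(\Delta)+\sum_\zeta\nu(\zeta_\chi-\zeta)\le\nu(\Delta)+\nu(\#Z(W)),$$
*where $\zeta$ runs through the distinct values $\zeta_\psi\ne\zeta_\chi$ with $\psi$ related to $\chi$.*

*Proof.* The braid group has a central element $\beta$ mapping to a generator of $Z(W)$, which we may take to be the fixed one. In the abelianization, $\beta$ involves each class of braid reflections with positive exponent [BMR].

Taking determinants shows that $\beta$ acts in $\psi$ by $b_\psi=\zeta_\psi\mu_\psi$, where $\mu_\psi$ is a monomial in the $v$. Its exponents are fixed positive multiples of the eigenvalue multiplicities of the reflections, divided by $\psi(1)$. Thus $\mu_\psi=\mu_\chi$ exactly when $\psi$ is related to $\chi$. Otherwise $\nu(b_\chi-b_\psi)=0$.

Put $z=\prod(\beta-b)$, the product being over the distinct values $b=b_\psi\neq b_\chi$. This element vanishes outside the cluster of $\chi$. On the cluster it is a scalar $z_\chi$ of valuation $\sum\nu(\zeta_\chi-\zeta)$.

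Lift the group elements defining $\Delta$ to braids $x_j$. The elements
$$\tau(zx_j)=\sum_{\psi\text{ in the cluster}}\psi(x_j)\,\frac{z_\chi}{s_\psi}$$
have nonnegative valuation. By (1), the determinant of $(\psi(x_j))$ has valuation at most $\nu(\Delta)$. Cramer's rule gives the first inequality.

The second holds because the product of $1-\zeta$ over the nontrivial $n$th roots of unity is $n$. ∎

**Theorem 6.** *Let $W$ be a finite complex reflection group and $k$ an algebraically closed field of characteristic $p$. If $p=2$, assume that $W$ has no irreducible factor $G_{29},G_{30},G_{31},G_{34}$ or $G_{37}$. If $p=3$, assume that it has no factor $G_{34}$. Then $kW$ has a separable deformation with the same matrix sizes as $\mathbb CW$.*

*Proof.* We may suppose $W$ irreducible. By Theorems 2 and 3 we may suppose it to be one of $G_{23},\dots,G_{37}$.

If $p^2\nmid\#W$, Theorem 5 applies directly to $RW$, whose Schur elements are $\#W/\chi(1)$. This settles all $p\geq5$, except for $G_{30}$ and $G_{37}$ at 5. It also settles $G_{23}$, $G_{24}$ and $G_{29}$ at 3. For the group structures used below see [LT].

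*The real groups.* These are $G_{23}=H_3$, $G_{28}=F_4$, $G_{30}=H_4$, and $G_{35},G_{36},G_{37}=E_6,E_7,E_8$. Their Schur elements are known [GP, Chapter 11 and Appendix E]. Each is a constant times a Laurent polynomial of unit content. The constants divide

- 6 for $E_6$, $E_7$, and $F_4$ with independent parameters,
- 10 for $H_3$,
- 120 for $H_4$ and $E_8$.

Thus $\nu(s_\chi)\le1$ in all the cases claimed.

*The groups $G_{25}$ and $G_{26}=C_2\times G_{25}$.* The group $G_{25}=3^{1+2}\rtimes SL_2(3)$ has center of order 3 and has 24 irreducible characters. In 21 of them the eigenvalue multiplicities of a reflection run once through the permutations of
$$(1,0,0),\quad(1,1,0),\quad(2,1,0),\quad(3,2,1),\quad(4,2,2).$$
The other three, of degrees $3,9,9$, vanish on reflections and have distinct central characters. All clusters are therefore singletons.

For $p=2$, each character has odd degree or has valuation at most 1 on a reflection. For $p=3$, each has a value prime to 3 on the quaternion subgroup of $SL_2(3)$. In both cases Lemma D gives $\nu(s_\chi)\le1$.

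*The groups $G_{24}$ and $G_{33}$ at 2, and $G_{27}$ and $G_{32}$ at 2 and 3.* Each has center of order 2 or 6 and is the product of a cyclic group with a quasisimple group $S$. A reflection is a central element times an element $x\in S$. In the notation of [ATLAS], $x$ is of class 3A for $G_{32}$ and of class 2A otherwise.

Clusters correspond to the sets of characters of $S$ with given central character and given $\chi(x)/\chi(1)$. The tables in [ATLAS] show that every singleton cluster has a character value of valuation zero. The other clusters are listed below by their degrees, each with a maximal minor.

| $W$ | cluster | classes | $\pm\Delta$ |
|---|---|---|---|
| $G_{24}=C_2\times L_3(2)$ | 3, 3 | 1A, 7A | $3\sqrt{-7}$ |
| $G_{27}=C_2\times3.A_6$ | 3, 3 | 2A, 5A | $\sqrt5$ |
| | 8, 8 | 3A, 5A | $\sqrt5$ |
| | 5, 5 | 2A, 3A | $3$ |
| $G_{32}=C_3\times2.U_4(2)$ | 20, 30, 60 (for $p=2$) | 3A, 3D, 9A | $27$ |
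| | 20, 30, 60 (for $p=3$) | 1A, 2B, 4A | $320$ |
| $G_{33}=C_2\times U_4(2)$ | 5, 5 | 1A, 3A | $15\sqrt{-3}$ |
| | 6, 30 | 3D, 5A | $3$ |
| | 40, 40 | 3D, 9A | $\sqrt{-3}$ |
| | 15, 45, 45, 60 | 1A, 3A, 3C, 3D | $3645\sqrt{-3}$ |
| | 10, 10, 20, 30, 30 | 3A, 3B, 3D, 9A, 9B | $243$ |

We have $\nu(\Delta)=0$ except for the cluster $5,5$ of $G_{27}$ at $p=3$, where $\nu(\Delta)=1$. All characters related to that cluster are trivial on the central subgroup of order 3, so the sum in Lemma D vanishes. Hence $\nu(s_\chi)\le1$ throughout.

*The group $G_{33}$ at 3.* Here $U_4(2)$ is the rotation subgroup of the Weyl group $E_6$. Let $\mathcal H_{\mathfrak p}$ be the localized Hecke algebra of $E_6$, with parameters $u_0,u_1$. It has the involution $T_i\mapsto u_0+u_1-T_i$. As 2 is invertible, the fixed ring $\mathcal H^+$ is a direct summand. Its closed fibre is the group algebra of $U_4(2)$.

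Replace $\tau$ by its average under the involution, which still lifts the standard form. The two eigenspaces are then orthogonal, so $\tau$ restricts to a symmetrizing form of $\mathcal H^+$. The odd part contains the unit $(2T_1-u_0-u_1)/(u_0-u_1)$, so Clifford theory applies as for a subgroup of index two. It shows that $\mathcal H^+$ has the character degrees of $U_4(2)$, with Schur elements $s_\chi$ or $s_\chi/2$. The bound for $E_6$ and Theorem 5 now give a strong solution.

*The group $G_{31}$ at 3.* This group has a normal subgroup $N=C_4\circ2^{1+4}$ with quotient $S_6$. Its orbits on $\operatorname{Irr}N$ have lengths $1,1,1,10,6,15$, and they decompose $RW$ into six summands.

Let $V$ be the reflection representation. The first four orbits occur with multiplicity one in $1$, $V$, $V^*$ and $S^2V$, respectively. Their characters therefore extend to their stabilizers. By Clifford theory the corresponding summands are matrix algebras over $RS_6$, three times, and over $R[S_3\wr C_2]$. Theorems 2 and 4 apply to these.

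In the last two summands all character degrees are divisible by 3. Since $\nu(\#W)=2$, Theorem 5 applies to them. ∎

Six cases separate Theorem 6 from the statement for all complex reflection groups: $G_{29},G_{30},G_{31},G_{34},G_{37}$ at the prime 2, and $G_{34}$ at the prime 3. For $G_{30}$ and $G_{37}$ some Schur elements are divisible by 8, so Theorem 5 does not apply. For the three nonreal groups no sufficient bound is proved here. Since the symmetrizing trace conjecture is now a theorem [CCPP], whether Theorem 5 applies to any of them is a finite question about the generic degrees in [Ma2]. We have also not determined which of the fifteen groups of this section have global solutions.
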